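\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}{\hfill $\blacksquare$ \vspace{12pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\begin{document}

\title{\textbf{\Large Balanced Mechanisms Beyond Ranking}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One object is to be allocated among $n$ agents by a dominant strategy incentive compatible and budget-balanced mechanism. Mishra and Sharma found the best \emph{ranking} mechanism for this problem. We remove the restriction to ranking mechanisms. Over all mechanisms, the least worst-case probability that a highest valued agent does not get the object is $(1+O(1/n))\,n/2^{n-1}$. This is smaller than the ranking optimum by a factor asymptotic to $\sqrt{\pi n/2}$. The leading term is attained by a symmetric and ex-post individually rational mechanism that always allocates the object. We also show that the least worst-case relative loss of welfare lies between $1/3-o(1)$ and $\sqrt2-1+o(1)$ times $n/2^{n-1}$.

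\bigskip
\noindent \textsc{Keywords.} budget balance, ranking mechanisms, redistribution, worst-case efficiency.

\medskip
\noindent \textsc{JEL Codes.} D82, D71, D44.
\end{abstract}

\newpage

\section{Introduction}

Partners who own an indivisible asset together must sometimes decide which of them will keep it. They can compensate each other, but there is no outsider to collect a surplus or to cover a deficit. By the theorem of \citet{Green79}, no mechanism for them is dominant strategy incentive compatible (DSIC), budget-balanced, and efficient. This leaves a quantitative question:
\begin{quote}
\textsl{What is the smallest inefficiency that dominant strategies and a balanced budget force on $n$ agents?}
\end{quote}

\citet{MS16}, in work later published as \citet{LMS17}, answer this question for \emph{ranking} mechanisms, where an agent's chance of getting the object depends only on the rank of her value. Their optimal mechanism fails to give the object to the highest valued agent with probability of order $n^{3/2}/2^n$. They leave open whether other mechanisms can do better.

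We show that they can, and we find by how much. Our main result is that the optimal failure probability, over all DSIC and budget-balanced mechanisms, lies between $\frac{n+1}{n+7}\kappa_n$ and $\kappa_n$, where
\[
\kappa_n:=\frac{n-1}{2^{n-1}-1}.
\]
The value $\kappa_n$ is attained by a \emph{burning} mechanism, which occasionally leaves the object unallocated. Burning is not essential: a \emph{modulated} version of the Mishra--Sharma mechanism always allocates the object and attains $(1+o(1))\kappa_n$. Table \ref{tab:eff} gives some values. It shows, for example, that a 99\% guarantee is possible with eleven agents and impossible with ten. Ranking mechanisms need fourteen.

\begin{table}[!htb]
\centering
\begin{tabular}{c|ccc|c}
$n$ & Best ranking & Modulated & Burning & Lower bound for all mechanisms\\ \hline
6 & 16.67 & 16.67 & 16.13 & 9.77\\
7 & 14.29 & 12.24 & 9.52 & 6.18\\
8 & 12.50 & 7.50 & 5.51 & 3.80\\
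9 & 7.69 & 4.88 & 3.14 & 2.28\\
10 & 5.00 & 2.85 & 1.76 & 1.33\\
11 & 3.41 & 1.54 & 0.98 & 0.77\\
12 & 1.94 & 0.89 & 0.54 & 0.43\\
14 & 0.63 & 0.26 & 0.16 & 0.13
\end{tabular}
\caption{Worst-case probability (in percent) that no highest valued agent gets the object}
\label{tab:eff}
\end{table}

For a ranking mechanism, the failure probability equals the worst-case fraction of welfare that is lost. For general mechanisms the two criteria differ, since an error between two nearly tied agents costs little welfare. Our second result shows that the optimal welfare loss also has order $n/2^n$, but with a strictly smaller constant. We locate this constant between $1/3$ and $\sqrt2-1$ times the first one. We do not determine it exactly.

All our proofs work with the revenue that an allocation rule raises before any money is returned. Budget balance requires an alternating sum of such revenues to vanish. The lower bounds average this identity over suitable random profiles. The constructions lower the revenue on the gaps between the $k$-th and $(k+1)$-th highest values for many even $k$ at once.

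Section \ref{sec:mod} has the model, and Section \ref{sec:res} the mechanisms and the results. Section \ref{sec:impl} collects the tools on implementation. Section \ref{sec:lit} discusses earlier work and Section \ref{sec:conc} concludes. The remaining proofs are in the Appendix.

\section{The Model}\label{sec:mod}

The set of agents is $N=\{1,\ldots,n\}$, with $n\ge3$. Agent $i$ has a private value $v_i\in V=[0,\beta]$, where $\beta>0$. An \textbf{allocation rule} is a Borel map $f:V^n\to[0,1]^n$ with $\sum_if_i\le1$. A \textbf{mechanism} $(f,\bp)$ adds payments $p_i:V^n\to\mathbb R$, and gives agent $i$ the utility $v_if_i(\bv)-p_i(\bv)$. It is
\begin{itemize}
\item \textbf{DSIC} if a truthful report maximizes each agent's utility, whatever the others report;
\item \textbf{budget-balanced (BB)} if $\sum_ip_i(\bv)=0$ for all $\bv$;
\item \textbf{symmetric} if $v_i=v_j$ implies $f_i(\bv)=f_j(\bv)$ and $p_i(\bv)=p_j(\bv)$.
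\end{itemize}
Following \citet{MS16}, a mechanism with all three properties is called \textbf{satisfactory}. A mechanism is \textbf{non-wasteful} if $\sum_if_i\equiv1$. It is \textbf{top-only} if $f_i(\bv)=0$ whenever $v_i<\max_jv_j$. We write $C(n,k)$ for the binomial coefficient.

\subsection{Two Prior-Free Measures of Inefficiency}

Let $\bv[1]$ be the set of highest valued agents at $\bv$. The \textbf{failure probability} and the \textbf{welfare loss} of $f$ are
\[
\delta(f):=\sup_{\bv}\Big[1-\sum_{i\in\bv[1]}f_i(\bv)\Big],\qquad
\varepsilon(f):=\sup_{\bv\ne0}\Big[1-\frac{\sum_iv_if_i(\bv)}{\max_iv_i}\Big].
\]
Always $\varepsilon(f)\le\delta(f)$. Let $\delta_n$ and $\varepsilon_n$ be the infima of these measures over all satisfactory mechanisms.

A ranking rule gives the agent of rank $j$ a fixed probability $\pi_j$, where $\pi_1\ge\dots\ge\pi_n$, and then both measures equal $1-\pi_1$. Theorem 1 of \citet{MS16} states that the least value of $1-\pi_1$ over satisfactory ranking mechanisms is
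\begin{equation}\label{eq:rank}
\rho_n:=\min_{2\le\ell\le n-1,\ \ell\text{ even}}\ \frac{\ell-1}{C(n-2,\ell-1)+\ell}.
\end{equation}
It is attained by giving the agents of ranks $2,\ldots,\ell$ a common probability and the top agent the rest.

\section{Mechanisms Beyond Ranking}\label{sec:res}

When describing a mechanism, we label agents so that $v_1\ge\dots\ge v_n$, break ties uniformly at random, and put $v_{n+1}=0$. The ordered list of the values that an agent faces is written $\bw=(w_1,\ldots,w_{n-1})$, with $w_n=0$. For the agent of rank $j$, this list is $v_{-j}$.

\begin{defn}
The \textbf{burning rule} gives the object to the top agent with probability
\[
1-\frac{\kappa_n}{v_2}\sum_{k\text{ even}}(v_k-v_{k+1}),
\]
read as $1$ if $v_2=0$. It never gives the object to anyone else.
\end{defn}

\begin{defn}
Let $\ell$ be even with $2\le\ell\le n-1$. Put
\[
\sigma_\ell:=\frac{n-1}{n(n-1)+(n-\ell)\sum_{3\le k<\ell,\ k\text{ odd}}C(n,k)},\qquad
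\theta(\bw):=\frac{\sum_{3\le k<\ell,\ k\text{ odd}}(w_k-w_{k+1})}{w_2-w_\ell},
\]
with $\theta(\bw)=0$ if $w_2=w_\ell$. The \textbf{$\ell$-modulated rule} gives probability $\sigma_\ell$ to the agent of rank $2$, probability $\sigma_\ell\,\theta(v_{-j})$ to the agent of rank $j\in\{3,\ldots,\ell\}$, and all the remaining probability to the top agent.
\end{defn}

Note that $0\le\theta\le1$. If $\theta$ were identically $1$, the rule would have the same shape as the optimal ranking rule. The case $\ell=2$ is the Green--Laffont rule $(1-1/n,1/n,0,\ldots,0)$.

\subsection{The Main Result}

Define
\[
S_n:=\sum_{2\le k\le n,\ k\text{ even}}C(n,k)\frac{k}{k-1}.
\]

\begin{theorem}\label{theo:main}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] Every DSIC and BB mechanism, symmetric or not, satisfies
\[
\delta(f)\ge\frac{n-1}{S_n}\ge\frac{n+1}{n+7}\,\kappa_n.
\]
If it is top-only, then $\delta(f)=\varepsilon(f)\ge\kappa_n$.
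\item[(b)] The burning rule is the allocation rule of a satisfactory mechanism, and it has $\delta(f)=\kappa_n$.
\item[(c)] Each $\ell$-modulated rule is the allocation rule of a non-wasteful satisfactory mechanism, and it has $\delta(f)\le(\ell-1)\sigma_\ell$. For even $\ell=n/2+n^{2/3}+O(1)$, this bound is $(1+o(1))\kappa_n$.
\end{enumerate}
In particular, $\delta_n=(1+O(1/n))\,n/2^{n-1}$, and the burning mechanism is exactly optimal among top-only mechanisms for every $n$.
\end{theorem}

\noindent\textbf{Remark 1.} Among non-wasteful mechanisms, the optimal failure probability is $(1+o(1))\kappa_n$ on every type space $[L,H]$ with $0\le L<H$. The modulated mechanism on $[0,H]$ can be restricted to $[L,H]$. Conversely, a non-wasteful, DSIC and BB mechanism on $[L,H]$ gives one on $[0,H-L]$ with the same failure probability: add $L$ to every report and replace $p_i$ by $p_i-Lf_i+L/n$.

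\subsection{Computations}

We now compare Theorem \ref{theo:main} with the ranking optimum (\ref{eq:rank}).\footnote{The ranking column of Table \ref{tab:eff} is computed from (\ref{eq:rank}). At $n=11$ the minimum is at $\ell=4$, which is slightly better than the figure tabulated in \citet{MS16}. The modulated column is $\min_\ell(\ell-1)\sigma_\ell$.}

\begin{cor}
We have $\delta_3=\rho_3=1/3$, and $\delta_n<\rho_n$ for every $n\ge6$. For every $n\ge7$, some modulated rule has failure probability below $\rho_n$. Moreover, $\rho_n/\delta_n\sim\sqrt{\pi n/2}$.
\end{cor}

\begin{proof}
The first claim follows from $S_3=6$. For $n=6$ we have $\kappa_6=5/31<1/6=\rho_6$. For $n=7$ we have $3\sigma_4=6/49<1/7=\rho_7$. If $n\ge8$, then $C(n-2,3)\ge3n-4$, so the minimum in (\ref{eq:rank}) is attained at some $\ell\ge4$. For this $\ell$,
\[
\frac1{\sigma_\ell}\ge n+\frac{n-\ell}{n-1}C(n,\ell-1)=n+\frac{n}{n-\ell+1}C(n-2,\ell-1)>\ell+C(n-2,\ell-1).
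\]
Finally, Stirling's formula shows that the minimum in (\ref{eq:rank}) is attained at $\ell\sim n/2$ and is asymptotic to $(n/2)\sqrt{\pi n/2}\,/\,2^{n-2}$.
\end{proof}

\subsection{Worst-Case Welfare}

Theorem \ref{theo:main} gives $\varepsilon_n\le\kappa_n$. Its lower bound does not apply to $\varepsilon_n$, because a mechanism with a small welfare loss may err often when the top values are close. The next result shows that this freedom is worth a constant factor, and no more.

\begin{theorem}\label{theo:welf}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] Every DSIC and BB mechanism, symmetric or not, has $\varepsilon(f)\ge(1/3-o(1))\kappa_n$, where the $o(1)$ term depends only on $n$.
\item[(b)] There are satisfactory mechanisms with $\varepsilon(f)\le(\sqrt2-1+o(1))\kappa_n$.
\end{enumerate}
\end{theorem}

Thus $\varepsilon_n$ has order $n/2^n$, and $\varepsilon_n<\delta_n$ for large $n$. The mechanisms in (b) offer a small probability to each agent in roughly the upper half of the ranking. These offers grow as the top value approaches the median value, which is when they cost little welfare.

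\subsection{Participation Constraints}

A mechanism is \textbf{ex-post individually rational} if $v_if_i(\bv)-p_i(\bv)\ge0$ for all $i$ and $\bv$. Our lower bounds do not assume this property, and our constructions satisfy it.

\begin{prop}\label{prop:ir}
The mechanisms constructed for Theorems \ref{theo:main}(b), \ref{theo:main}(c) and \ref{theo:welf}(b) are ex-post individually rational.
\end{prop}

\section{Satisfactory Implementability}\label{sec:impl}

For a rule $f$ in which each $f_i$ is nondecreasing in $v_i$, put
\[
R_i(\bv):=v_if_i(\bv)-\int_0^{v_i}f_i(x,v_{-i})\,dx,\qquad R(\bv):=\sum_iR_i(\bv).
\]
We call $R$ the \textbf{revenue} of $f$. Note that $0\le R_i\le v_if_i$.

\begin{lemma}[\citet{Myerson81}]\label{lem:my}
A mechanism is DSIC if and only if each $f_i$ is nondecreasing in $v_i$ and $p_i(\bv)=R_i(\bv)-h_i(v_{-i})$ for some functions $h_i$.
\end{lemma}

We call $h_i$ a \textbf{rebate}. A DSIC mechanism is BB exactly when $R(\bv)=\sum_ih_i(v_{-i})$, and it is ex-post individually rational if all rebates are nonnegative.

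The next lemma is an averaged form of the residual balancedness condition of \citet{MS16}. Fix a distribution $\mu$ on $V$. Let $\bar R_k$ be the expected revenue when a uniformly random set of $k$ agents draw independent values from $\mu$ and all other values are zero.

\begin{lemma}\label{lem:alt}
Every DSIC and BB mechanism satisfies $\sum_{k=1}^n(-1)^kC(n,k)\bar R_k=0$.
\end{lemma}

\begin{proof}
Fix $\bv$, and let $\bv^S$ agree with $\bv$ on $S$ and be zero elsewhere. In the sum $\sum_{S\subseteq N}(-1)^{|S|}h_i(v^S_{-i})$, the terms for $S$ and $S\cup\{i\}$ cancel for each $S\not\ni i$. Hence $\sum_S(-1)^{|S|}R(\bv^S)=0$. Take expectations and use $R(0)=0$.
\end{proof}

All our constructions have the following form.

\begin{defn}
A \textbf{scheme} consists of Borel functions $\varphi_2\ge\dots\ge\varphi_n\ge\varphi_{n+1}=0$ of $\bw$ and a Borel function $q$ of the ordered profile $\bv$, such that $q$ is nondecreasing and Lipschitz in $v_1$ for each $v_{-1}$, and
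\[
\varphi_2(v_{-1})\le q(\bv)\le1-\sum_{j\ge2}\varphi_j(v_{-j}).
\]
It gives probability $q(\bv)$ to the top agent and $\varphi_j(v_{-j})$ to the agent of rank $j\ge2$.
\end{defn}

\begin{lemma}\label{lem:scheme}
The revenue of a scheme is
\begin{equation}\label{eq:rev}
R(\bv)=\sum_{k=2}^nv_{k+1}\sum_{j=1}^k(\varphi_k-\varphi_{k+1})(v_{-j})+v_2\big[q(v_2,v_{-1})-\varphi_2(v_{-1})\big]+\int_{v_2}^{v_1}t\,\partial_1q(t,v_{-1})\,dt.
\end{equation}
If $R(\bv)=\sum_jh(v_{-j})$ for some function $h$ of $\bw$, then the scheme with rebate $h$ is a satisfactory mechanism.
\end{lemma}

\begin{proof}
Fix a priority order for breaking ties, and consider an agent who faces $\bw$. As her value passes $w_k$, for $k\ge2$, her probability jumps by $(\varphi_k-\varphi_{k+1})(\bw)\ge0$. At $w_1$ it jumps from $\varphi_2(\bw)$ to $q(w_1,\bw)$, and after that it rises with $q$. So it is nondecreasing. Her payment $R_i$ is the sum of the jumps she has taken, each multiplied by its location, plus the integral in (\ref{eq:rev}) if she is on top. The agent of rank $j\le k$ has $w_k=v_{k+1}$, which gives (\ref{eq:rev}). By Lemma \ref{lem:my}, the mechanism with rebate $h$ is DSIC and BB for each priority order. Averaging over the orders preserves these properties and gives symmetry.
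\end{proof}

The last lemma gives the rebates for revenues that are linear in the ordered values. It is the computation underlying the linear rebates of \citet{Guo09} and \citet{Moulin09}.

\begin{lemma}\label{lem:lin}
Given numbers $g_2,\ldots,g_n$, put $T_k:=\sum_{i=2}^k(-1)^iC(n,i)g_i$, and suppose that $T_n=n-1$. Let
\[
h_k:=\frac1n\Big[1+(-1)^k\,\frac{n-1-T_k}{C(n-1,k)}\Big],\qquad h(\bw):=\sum_{k=2}^{n-1}h_k(w_k-w_{k+1}).
\]
Then $\sum_jh(v_{-j})=v_2-\sum_{k=2}^ng_k(v_k-v_{k+1})$ at every ordered profile.
\end{lemma}

\begin{proof}
Both sides are linear in the ordered profile. So it suffices to check the profiles with $k$ ones and $n-k$ zeros, for $1\le k\le n$. For $k=1$, both sides vanish. With $T_1=0$, the formula for $h_k$ gives $h_1=0$. For $2\le k\le n-1$, we use $k/C(n-1,k-1)=(n-k)/C(n-1,k)=n/C(n,k)$ to get
\[
kh_{k-1}+(n-k)h_k=1+(-1)^k\frac{T_{k-1}-T_k}{C(n,k)}=1-g_k.
\]
For $k=n$, we have $nh_{n-1}=1+(-1)^{n-1}(T_n-T_{n-1})=1-g_n$.
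\end{proof}

\section{Relation to the Literature}\label{sec:lit}

\noindent\textsc{Ranking mechanisms.} The model, the two criteria, and the benchmark (\ref{eq:rank}) come from \citet{MS16} and \citet{LMS17}. So does the identity behind Lemma \ref{lem:alt}, which is related to the cubical array lemma of \citet{Walker80}. Their optimality theorem compares ranking mechanisms only. To our knowledge, no lower bound of the right order was known for unrestricted mechanisms.

\step{Redistribution mechanisms.} \citet{Guo09} and \citet{Moulin09} keep the efficient allocation and allow money to be burnt. For one object, they show that the optimal worst-case loss among individually rational Groves mechanisms without deficit is $\kappa_n$. Our burning mechanism uses their rebates and replaces the burnt money by unallocated probability. Theorem \ref{theo:main}(b) should therefore be seen as an adaptation of their result. Their lower bound relies on the allocation being efficient, so it does not cover the mechanisms considered here. Indeed, Theorem \ref{theo:welf}(b) beats it.

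\step{Inefficient allocation.} \citet{deClippel14} and \citet{Guo14} show that withholding objects can reduce the waste of money in multi-unit problems. The idea of balancing the budget exactly by burning probability is taken from \citet{MS18}. They construct a top-only mechanism with guarantee $1-2/n$ and prove it optimal for a different comparison of welfare. \citet{Nath19} give lower bounds in general quasi-linear domains, for deterministic mechanisms and for special classes of randomized ones.

\step{Techniques.} The proof of Theorem \ref{theo:welf}(a) uses Myerson's virtual values and a shifted equal-revenue distribution. Equal-revenue distributions are a standard source of lower bounds in prior-free auction design \citep{Goldberg06}. The proof of Theorem \ref{theo:welf}(b) builds a rebate by repeatedly correcting its error. \citet{Guo26} uses a different iteration of this kind for the public project problem.

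\section{Conclusion}\label{sec:conc}

Measured by the probability of missing the highest valued agent, the cost of dominant strategies and budget balance is asymptotic to $n/2^{n-1}$. This remains true if we require symmetry, individual rationality, and that the object always be allocated. Restricting attention to ranking mechanisms multiplies the cost by about $\sqrt{\pi n/2}$.

Two questions remain open. We do not know the exact value of $\delta_n$ for $n\ge4$, nor whether ranking mechanisms can be improved for $n=4$ and $n=5$. For welfare, we have found the order of $\varepsilon_n$, but our constants $1/3$ and $\sqrt2-1$ do not match.

\section*{Appendix: Omitted Proofs}

\noindent\textbf{Notation.} In the two lower bound proofs, profiles are not ordered. We fix a set $S$ of $k$ agents whose values are drawn independently from $\mu$, and all other values are zero. We write $M:=\max_{i\in S}v_i$ and $M_i:=\max_{j\in S\setminus\{i\}}v_j$. Note that $M=M_i$ whenever $v_i<M_i$. Our bounds depend on $S$ only through $k$, so they apply to $\bar R_k$.

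We also use Hoeffding's inequality in the form
\begin{equation}\label{eq:hoef}
\sum_{|k-n/2|\ge n^{2/3}/2}C(n,k)\le2^{n+1}e^{-n^{1/3}/2}.
\end{equation}

\subsection*{Proof of Theorem \ref{theo:main}}

\begin{proof}
\textsc{Step 1 - The lower bound.} Let $(f,\bp)$ be DSIC and BB, and write $\delta=\delta(f)$. Fix $\eta>0$ and a small $t>0$. Let $\mu$ be uniform on $[t,(1+\eta)t]$, with distribution function $F$.

For every $k$, we have $\bar R_k\le(1+\eta)t$. If $S=\{i\}$, then
\[
R(\bv)\le v_i\big[f_i(v_i,0)-\lim_{x\downarrow0}f_i(x,0)\big].
\]
Hence $\bar R_1=o(t)$ as $t\to0$.

Now let $k\ge2$. Put $s_i:=f_i(t,v_{-i})$, which does not depend on $v_i$. By monotonicity, $s_i\le f_i(\bv)$ and $R_i(\bv)\ge t(f_i(\bv)-s_i)$ for $i\in S$. Almost surely there is a unique top agent $i^*$, and then
\[
R(\bv)\ge t(1-\delta-s_{i^*}),\qquad\sum_{i\in S}s_i\mathbf 1[v_i<M_i]\le\delta.
\]
Multiply the second inequality by $(1-F(M))/F(M)$ and take expectations. Given $v_{-i}$, the event $v_i<M_i$ has probability $F(M_i)$, and on this event $M=M_i$. Therefore
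\[
\E s_{i^*}=\sum_{i\in S}\E\big[s_i(1-F(M_i))\big]\le\delta\,\E\frac{1-F(M)}{F(M)}=\delta\int_0^1ku^{k-2}(1-u)\,du=\frac{\delta}{k-1}.
\]
This gives $\bar R_k\ge t\,(1-\delta k/(k-1))$.

In Lemma \ref{lem:alt}, use this lower bound for even $k$ and the upper bounds for odd $k$. Divide by $t$, let $t\to0$, and then let $\eta\to0$. We obtain
\[
0\ge(2^{n-1}-1)-\delta S_n-(2^{n-1}-n),
\]
that is, $\delta\ge(n-1)/S_n$.

For $k\ge2$ we have $k/(k-1)\le1+3/(k+1)$. Also,
\[
\sum_{k\ge2,\ k\text{ even}}\frac{C(n,k)}{k+1}=\frac{2^n}{n+1}-1\le\frac{2(2^{n-1}-1)}{n+1}.
\]
Hence $S_n\le(2^{n-1}-1)(n+7)/(n+1)$.

If $f$ is top-only, then $s_i=0$ almost surely, because $t<M_i$. The same argument then gives $\delta\ge\kappa_n$. For such a rule, $\delta(f)=\varepsilon(f)$ holds at nonzero profiles by definition, and the argument used the bound $\delta$ only there; at the zero profile, which has no effect on incentives or revenue, we adopt the convention that a top-only rule allocates the object. This proves (a).

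\step{Step 2 - The burning rule.} This rule is a scheme with all $\varphi_j=0$. Its $q$ does not depend on $v_1$ and lies in $[1-\kappa_n,1]$. The value $1-\kappa_n$ is reached when $v_1>v_2>v_3=0$. By (\ref{eq:rev}),
\[
R(\bv)=v_2q(\bv)=v_2-\kappa_n\sum_{k\text{ even}}(v_k-v_{k+1}).
\]
Take $g_k=\kappa_n$ for even $k$ and $g_k=0$ for odd $k$. Then $T_n=\kappa_n(2^{n-1}-1)=n-1$, so Lemmas \ref{lem:scheme} and \ref{lem:lin} prove (b).

\step{Step 3 - The modulated rule.} Write $\sigma=\sigma_\ell$ and $\theta_j=\theta(v_{-j})$. Take $\varphi_2=\sigma$, $\varphi_3=\dots=\varphi_\ell=\sigma\theta$, and $\varphi_j=0$ for $j>\ell$. Then $q=1-\sigma-\sigma\sum_{j=3}^\ell\theta_j$. Since $\theta$ ignores $w_1$, the function $q$ does not depend on $v_1$, and $\theta_1=\theta_2$. Since $\sigma\le1/n$, we have $q\ge1-(\ell-1)\sigma\ge\sigma$. So this is a scheme, and $\delta(f)\le(\ell-1)\sigma$.

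Formula (\ref{eq:rev}) gives
\[
R(\bv)=2\sigma(1-\theta_1)v_3+\sigma v_{\ell+1}\sum_{j=1}^\ell\theta_j+v_2(q-\sigma).
\]
Let $e(\bw)$ be the numerator of $\theta(\bw)$. Then $e(v_{-j})=\theta_j(v_3-v_{\ell+1})$ for $j\le2$, and $e(v_{-j})=\theta_j(v_2-v_{\ell+1})$ for $3\le j\le\ell$. Hence
\[
v_2-R(\bv)=2\sigma(v_2-v_3)+\sigma\sum_{j=1}^\ell e(v_{-j}).
\]
The right side is linear in the ordered profile. Evaluating it at the profiles with $k$ ones shows that it equals $\sum_{k\ge2}g_k(v_k-v_{k+1})$, where
\[
g_k=\begin{cases}\sigma k&\text{if $k\le\ell$ is even,}\\ \sigma(\ell-k)&\text{if $k<\ell$ is odd,}\\ 0&\text{if $k>\ell$.}\end{cases}
\]
Now $(i+1)C(n,i+1)-(\ell-i)C(n,i)=(n-\ell)C(n,i)$. So, for even $k\le\ell$,
\begin{equation}\label{eq:T}
T_k=\sigma\Big[n(n-1)+(n-\ell)\sum_{3\le i<k,\ i\text{ odd}}C(n,i)\Big].
\end{equation}
In particular, $T_n=T_\ell=n-1$, and Lemmas \ref{lem:scheme} and \ref{lem:lin} give a satisfactory mechanism.

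If $\ell=n/2+n^{2/3}+O(1)$, then $(\ell-1)/(n-\ell)\to1$. By (\ref{eq:hoef}), the sum in the definition of $\sigma$ is $(1-o(1))2^{n-1}$. This proves (c).
\end{proof}

\subsection*{Proof of Theorem \ref{theo:welf}(a)}

\begin{proof}
Let $(f,\bp)$ be DSIC and BB, and write $\varepsilon=\varepsilon(f)$. Rescaling values and payments does not change $\varepsilon$. So we may take $V=[0,H]$ with $H\ge2$, and let $H\to\infty$ for fixed $n$.

\step{Step 1 - The distribution.} Put $\eta=2/n$ and $s=1-\eta$. Let $\mu$ be the law of $\min\{H,s+\eta/U\}$, where $U$ is uniform on $(0,1)$. Its tail $G(t)=\Pr(v\ge t)$ equals $1$ on $[0,1]$ and $\eta/(t-s)$ on $[1,H]$. Its density $g$ on $(1,H)$ satisfies $tg(t)-G(t)=sg(t)$, and its atom at $H$ satisfies $HG(H)=\eta+sG(H)$. Hence, for every nondecreasing $\psi$,
\[
\E\Big[v\psi(v)-\int_0^v\psi\Big]=\E[v\psi(v)]-\int_0^HG\psi=s\,\E\psi(v)+\eta\,\psi(H)-\int_0^1\psi.
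\]
Put $\omega:=1-\sum_{i\in S}f_i(\bv)$. Applying the last identity to each agent in $S$ gives $\E R=s+k\eta-d$, where
\begin{equation}\label{eq:d}
d=s\,\E\omega+\eta\sum_{i\in S}\E\big[1-f_i(H,v_{-i})\big]+\sum_{i\in S}\E\int_0^1f_i(t,v_{-i})\,dt\ \ge0.
\end{equation}
The welfare guarantee says that, at every profile that is zero outside $S$,
\begin{equation}\label{eq:loss}
M\omega+\sum_{i\in S}(M-v_i)f_i(\bv)\le\varepsilon M.
\end{equation}
If $k=1$, then $f_i\ge1-\varepsilon$ at all positive values. So $d\ge1-\varepsilon$ and $\bar R_1\le\varepsilon$.

\step{Step 2 - Bounding $d$ for even $k$.} By (\ref{eq:loss}), $(H-M_i)(1-f_i(H,v_{-i}))\le\varepsilon H$. By bounded convergence, the middle term of (\ref{eq:d}) has limit superior at most $k\eta\varepsilon$ as $H\to\infty$. We bound the other two terms in two cases.

\step{Case 1: $k\ge4$.} For $1\le x\le H$, let
\[
L(x):=\E(x-v)^+=x-1-\eta\log\frac{x-s}{\eta}.
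\]
In (\ref{eq:loss}), we have $M-v_i=(M_i-v_i)^+$ and $f_i(\bv)\ge f_i(1,v_{-i})$. Divide (\ref{eq:loss}) by $L(M)$ and take expectations, integrating the $i$-th term over $v_i$ first. This gives
\[
\E\Big[\omega\frac{M}{L(M)}\Big]+\sum_{i\in S}\E f_i(1,v_{-i})\le\varepsilon\,\E\frac{M}{L(M)}.
\]
Since $M/L(M)\ge1\ge s$ and $f_i$ is monotone, the left side is at least the sum of the first and third terms of (\ref{eq:d}).

As $H\to\infty$, $M$ increases to $s+\eta/U_k$, where $U_k$ is the minimum of $k$ independent uniform variables. The function $x/L(x)$ is decreasing. By dominated convergence, the limit of $\E[M/L(M)]$ is at most
\[
J_k:=\E\,\frac{1+nU_k/2}{1-U_k+U_k\log U_k},
\]
provided that $J_k$ is finite. We have $1-u+u\log u\ge(1-u)^2/2$ on $(0,1]$, and $\E(1-U_k)^{-2}=k/(k-2)\le2$. So $J_k\le2n+4$.

We need a sharper bound when $|k-n/2|\le n^{2/3}$. On the event $U_k\le n^{-1/2}$, the denominator in $J_k$ is $1-o(1)$. Since $\E U_k=1/(k+1)$, this event contributes at most $2+o(1)$. Its complement contributes at most $(n+2)\frac{k}{k-2}(1-n^{-1/2})^{k-2}=o(1)$. Thus $J_k\le2+o(1)$, uniformly for these $k$.

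\step{Case 2: $k=2$.} By (\ref{eq:loss}), $\omega\le\varepsilon$, and $f_i(t,v_{-i})\le\varepsilon M_i/(M_i-t)$ for $t<1$. Hence
\[
\int_0^1f_i(t,v_{-i})\,dt\le\varepsilon M_i\log\frac{M_i}{M_i-1}\le\varepsilon\Big(1+\log\frac{M_i}{M_i-1}\Big).
\]
In the limit, $M_i=s+\eta/U$ and $M_i/(M_i-1)\le1/(\eta(1-U))$. So the expectation of the right side tends to at most $\varepsilon(2+\log(n/2))$.

\medskip
Combining the cases, $\limsup_{H\to\infty}d=O(n)\,\varepsilon$ for every even $k$. Moreover, $\limsup_{H\to\infty}d\le(3+o(1))\varepsilon$ for even $k$ with $|k-n/2|\le n^{2/3}$, since then $k\eta=1+o(1)$.

\step{Step 3 - Conclusion.} We have
\[
\sum_{k\ge2}(-1)^kC(n,k)(s+k\eta)=s(n-1)+\eta n\ge n-1.
\]
In Lemma \ref{lem:alt}, use $\bar R_1\le\varepsilon$, use $d\ge0$ for odd $k\ge3$, and use Step 2 for even $k$. By (\ref{eq:hoef}),
\[
n-1\le n\varepsilon+(3+o(1))2^{n-1}\varepsilon+O(n)\,2^{n}e^{-n^{1/3}/2}\varepsilon=(3+o(1))2^{n-1}\varepsilon,
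\]
which is the claim.
\end{proof}

\subsection*{Proof of Theorem \ref{theo:welf}(b)}

\begin{proof}
Put $c=1+\sqrt2$, so that $1/c=\sqrt2-1$. Fix $K\ge2$ and take $n$ large. The $O(\cdot)$ and $o(\cdot)$ terms may depend on $K$. We build a scheme for values in $[0,\infty)$ and then restrict it to $V$.

For a Lipschitz function $\psi$ on $[u,\infty)$, a price $p\le u$, and $x\ge u$, write
\[
D_p[\psi]:=(u-p)\psi(u)+\int_u^x(t-p)\psi'(t)\,dt.
\]
When the two highest values are $x$ and $u$, this is the revenue lost by taking probability $\psi(x)$ from the top agent and selling it to another agent at price $p$.

\step{Step 1 - Two offer sizes.} Let $z_0=1/\sqrt2$. Define $m(z)=c$ on $[0,z_0]$, $m(z)=1/z+1/(2z^2)$ on $[z_0,K-1]$, and $m(z)=m(K-1)$ for $z\ge K-1$. This function is continuous and nonincreasing.

For $x\ge u\ge b>a\ge0$, put $\alpha(x):=m(x/b-1)$ and
\[
\gamma(x):=\alpha(u)+\frac{b-a}{u-a}\big(c-\alpha(u)\big)+\int_u^x\frac{t-b}{t-a}\,\alpha'(t)\,dt.
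\]
If $a=b>0$, define $\alpha$ in the same way and put $\gamma=\alpha$. If $b=0$, put $\alpha=\gamma=0$. We claim the following.
\begin{enumerate}
\item[(i)] $D_a[\gamma]=D_b[\alpha]+c(b-a)$.
\item[(ii)] $0\le\alpha\le\gamma\le c$. Both functions are nonincreasing in $x$ and constant for $x\ge Kb$, and $x|\gamma'(x)|\le x|\alpha'(x)|\le9$.
\item[(iii)] $(x-b)\gamma(x)\le\big(1+\frac1{K-1}\big)x$.
\end{enumerate}

Property (i) follows from the definition of $\gamma$. For (ii), note that $(1+z)|m'(z)|\le(1+z_0)^2/z_0^3<9$, that $\gamma(u)\le c$, and that for $a<b$,
\[
\gamma(x)-\alpha(x)=\frac{b-a}{u-a}\big(c-\alpha(u)\big)+\int_u^x\frac{b-a}{t-a}\,|\alpha'(t)|\,dt\ge0.
\]

For (iii), we may assume $b>0$. The last expression is largest at $a=0$. With $y=u/b-1$ and $z=x/b-1$, this gives
\[
\gamma(x)\le\Gamma(y,z):=m(z)+\frac{c-m(y)}{1+y}+\int_y^z\frac{|m'(t)|}{1+t}\,dt.
\]
If $z\le z_0$, then $\Gamma=c\le1+1/z$. Otherwise, moving $y$ and $z$ to their nearest points in $[z_0,K-1]$ does not decrease $\Gamma$. On this interval $|m'(t)|=(1+t)/t^3$, so
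\[
\Gamma(y,z)=\frac1z+\frac{c-1/(2y)}{1+y}\le\frac1z+1,
\]
because $y+1/(2y)\ge\sqrt2$. Thus $\gamma(x)\le1+1/\min\{z,K-1\}$. Since $(x-b)/x=z/(1+z)$, (iii) follows.

\step{Step 2 - The scheme.} Let $r=\lfloor n/2-n^{2/3}\rfloor$ and $\ell=\lceil n/2+n^{2/3}\rceil$. Put
\[
\tau:=\frac{n-1}{c\sum_{r<k\le\ell,\ k\text{ even}}C(n,k)}.
\]
By (\ref{eq:hoef}), $\tau=(1/c+o(1))\kappa_n$. Given $\bw$, evaluate $\alpha$ and $\gamma$ at $(x,u,b,a)=(w_1,w_2,w_r,w_\ell)$, and define
\[
\vartheta(\bw):=\frac{\sum_{r\le k<\ell,\ k\text{ odd}}(w_k-w_{k+1})}{w_r-w_\ell},\qquad X(\bw):=\frac\tau r\,\vartheta\gamma,\qquad Y(\bw):=\frac\tau r\,(1-\vartheta)\alpha,
\]
with $\vartheta=0$ if $w_r=w_\ell$. Take $\varphi_j=X+Y$ for $2\le j\le r$, $\varphi_j=X$ for $r<j\le\ell$, and $\varphi_j=0$ for $j>\ell$. Finally, put
\[
q(\bv):=1-\sum_{j\ge2}\varphi_j(v_{-j})-\omega(\bv).
\]
The unallocated probability $\omega$ will be chosen in Step 5. It will be Lipschitz and nonincreasing in $v_1$, with
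\begin{equation}\label{eq:om}
0\le\omega\le\tau(K+1)/K^2.
\end{equation}
By (ii), $q$ is then Lipschitz and nondecreasing in $v_1$, and $q=1-O(\tau)\ge\varphi_2$. So we have a scheme.

\step{Step 3 - Its revenue.} Regard $X(v_{-j})$, $Y(v_{-j})$ and $\omega$ as functions of $v_1\in[v_2,\infty)$, and evaluate $D_p$ at $(x,u)=(v_1,v_2)$. Formula (\ref{eq:rev}) becomes
\begin{equation}\label{eq:def}
v_2-R(\bv)=\sum_{j=1}^\ell D_{v_{\ell+1}}[X(v_{-j})]+\sum_{j=1}^rD_{v_{r+1}}[Y(v_{-j})]+D_0[\omega].
\end{equation}

Call a function $\Phi$ of an ordered list \emph{regular} if it is constant in $v_1$ on $v_1\ge Kv_2$ and, for some $\Lambda$, it is $\Lambda$-Lipschitz in $v_1$ and satisfies $|\Phi|\le\Lambda v_2$. The least such $\Lambda$ defines a norm $\|\Phi\|$. We use two immediate facts.
\begin{itemize}
\item Suppose $0\le p\le v_2$, $|\psi(t)|+t|\psi'(t)|\le\Lambda$, and $\psi$ is constant beyond $Kv_2$. Then $\|D_p[\psi]\|\le K\Lambda$.
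\item The function $\bv\mapsto\Phi(v_{-j})$ is regular, with norm at most $\|\Phi\|$. Indeed, deleting a value cannot raise the second highest value, and for $j=1$ the function does not depend on $v_1$.
\end{itemize}

All agents $j\in\{3,\ldots,r\}$ use the same arguments $(x,u,b,a)=(v_1,v_2,v_{r+1},v_{\ell+1})$. With these arguments, put
\[
A(\bv):=D_b[\alpha],\qquad E(\bv):=\sum_{r<k\le\ell,\ k\text{ even}}(v_k-v_{k+1}).
\]
For each such $j$ we have $\vartheta(v_{-j})(b-a)=E$. By (i), agent $j$ contributes exactly $\frac\tau r(A+cE)$ to (\ref{eq:def}). By (ii), each of the other $\ell-r+2$ agents in (\ref{eq:def}) contributes a function of norm $O(\tau/r)$. Also $\|A\|=O(1)$ and $\|E\|\le1$. Therefore
\begin{equation}\label{eq:def2}
v_2-R=\tau(A+cE)+Z+D_0[\omega],\qquad\|Z\|=O(\tau n^{-1/3}),
\end{equation}
where $Z$ does not depend on the choice of $\omega$.

We will take $\omega=\omega_0+\omega_1$, with $\omega_0=\omega_1=0$ if $v_2=0$, and otherwise
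\[
\omega_0(\bv):=\frac{\tau}{K^2}\Big(K+1-\min\Big\{\frac{v_1}{v_2},K\Big\}\Big).
\]
The function $\Phi:=A+D_0[\omega_0]/\tau$ has norm $O(1)$ and depends only on the $r+1$ highest values.

\step{Step 4 - Almost all of $\Phi$ is a sum of rebates.} Put $\Phi_{r+1}=\Phi$ and $k^*=\lfloor n/2\rfloor$. Given a function $\Phi_k$ of the $k$ highest values, with $k<k^*$, define
\[
\Phi_{k+1}(\bv):=-\frac1{n-k}\sum_{j=1}^k\Phi_k(v_{-j}).
\]
This is a function of the $k+1$ highest values, and $\|\Phi_{k+1}\|\le\frac k{n-k}\|\Phi_k\|$. Since $\Phi_k(v_{-j})=\Phi_k(\bv)$ for $j>k$, we have
\[
\Phi_k(\bv)-\Phi_{k+1}(\bv)=\frac1{n-k}\sum_{j=1}^n\Phi_k(v_{-j}).
\]
Summing over $k$ gives
\begin{equation}\label{eq:hphi}
\Phi-\Phi_{k^*}=\sum_{j=1}^nh^\Phi(v_{-j}),\quad\text{where}\quad h^\Phi(\bw):=\sum_{k=r+1}^{k^*-1}\frac{\Phi_k(\bw)}{n-k}.
\end{equation}
Every factor $k/(n-k)$ is at most $1$, so $|h^\Phi(\bw)|\le\|\Phi\|\,w_2$. At least $n^{2/3}/2-2$ of the factors are at most $1-n^{-1/3}$, so $\|\Phi_{k^*}\|=o(1)$.

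\step{Step 5 - Exact budget balance.} Put $\Psi:=-Z-\tau\Phi_{k^*}$. Then $\|\Psi\|=o(\tau)$, and we take $n$ so large that $\|\Psi\|\le\tau/K^3$. For $v_2>0$, define
\[
\omega_1(\bv):=\frac{\Psi(v_2,v_{-1})}{v_2}+\int_{v_2}^{v_1}\frac{\partial_1\Psi(t,v_{-1})}{t}\,dt.
\]
Then $D_0[\omega_1]=\Psi$. This also holds when $v_2=0$, since both sides vanish.

We check the requirements of Step 2. First, $|\omega_1|\le(1+\log K)\|\Psi\|\le\tau/K^2$, while $\tau/K^2\le\omega_0\le\tau/K$. This gives (\ref{eq:om}). Second, on $[v_2,Kv_2]$ the slope of $\omega_0$ in $v_1$ is $-\tau/(K^2v_2)$, and the slope of $\omega_1$ is at most $\|\Psi\|/v_2$ in absolute value. Both functions are constant beyond $Kv_2$. So $\omega$ is Lipschitz and nonincreasing in $v_1$.

Substituting in (\ref{eq:def2}), we get
\[
R=(v_2-c\tau E)-\tau(\Phi-\Phi_{k^*}).
\]
Take $g_k=c\tau$ for even $k\in(r,\ell]$, and $g_k=0$ otherwise. The choice of $\tau$ gives $T_n=n-1$. Let $h^0$ be the rebate that Lemma \ref{lem:lin} provides for $v_2-c\tau E$. By (\ref{eq:hphi}) and Lemma \ref{lem:scheme}, the scheme with rebate $h^0-\tau h^\Phi$ is satisfactory.

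\step{Step 6 - Welfare.} The welfare lost at $\bv$ is $v_1\omega+\sum_{j\ge2}(v_1-v_j)\varphi_j(v_{-j})$. For $3\le j\le r$, we have $v_j\ge b$ and $\varphi_j(v_{-j})\le\tau\gamma(v_1)/r$. By (iii), these agents together account for at most $(1+\frac1{K-1})\tau v_1$. Each of the other $\ell-r+1$ nonzero terms in the sum is at most $c\tau v_1/r$. With (\ref{eq:om}), this gives
\[
\varepsilon(f)\le\tau\Big(1+\frac1{K-1}+\frac{K+1}{K^2}+o(1)\Big).
\]
Since $\tau=(\sqrt2-1+o(1))\kappa_n$, letting $K$ grow slowly enough with $n$ completes the proof.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:ir}}

\begin{proof}
It suffices to show that the rebates are nonnegative. In Lemma \ref{lem:lin}, $h_k\ge0$ holds for even $k$ if $T_k\le n-1$. It holds for odd $k$ if $C(n-1,k)+T_k\ge n-1$.

\step{Case 1 - The burning mechanism.} Here $0\le T_k\le n-1$ for all $k$. Since $C(n-1,k)\ge n-1$ for $1\le k\le n-2$, we have $h_k\ge0$ for these $k$. Also $h_{n-1}=(1-g_n)/n\ge0$.

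\step{Case 2 - The modulated mechanism.} For $k\ge\ell$, we have $T_k=n-1$ and $h_k=1/n$. For even $k<\ell$, (\ref{eq:T}) gives $\sigma n(n-1)\le T_k\le n-1$. For odd $k$ with $3\le k<\ell$, we use $(\ell-k)C(n,k)\le nC(n-1,k)$ to get
\[
T_k=T_{k-1}-\sigma(\ell-k)C(n,k)\ge\sigma n\big[(n-1)-C(n-1,k)\big].
\]
Hence $C(n-1,k)+T_k-(n-1)\ge(1-n\sigma)\big[C(n-1,k)-(n-1)\big]\ge0$.

\step{Case 3 - The mechanism of Theorem \ref{theo:welf}(b).} For $h^0$, we have $0\le T_k\le n-1$ for all $k$, and $T_k=n-1$ for $k\ge\ell$. For large $n$ and $2\le k<\ell$, we have $C(n-1,k)\ge2(n-1)$. So $h_k\ge1/(2n)$ for all $k\ge2$, and $h^0(\bw)\ge w_2/(2n)$. On the other hand, $|\tau h^\Phi(\bw)|=O(\tau)\,w_2$, and $\tau$ is exponentially small. Thus $h^0-\tau h^\Phi\ge0$ for large $n$.
\end{proof}

\end{document}
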